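\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Alt}{Alt}

\title{Finite Ap\'ery limits and the Gamma class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bachmann proved Tasaka's conjecture that the Ap\'ery limit $\zeta(3)/7$ of one recurrence has a counterpart modulo primes. We determine the finite Ap\'ery limits of the quantum recurrences of all Grassmannians and all powers of projective spaces. The solutions that terminate modulo $p$ come from vanishing sums of $N$-th roots. Their initial values are given by the Gamma class, with $\zeta(k)$ replaced by the finite zeta value $Z(k)$ for odd $k$ and by $0$ for even $k$, as the Kaneko--Zagier correspondence predicts. The recurrence of Bachmann and Tasaka is the case $\Gr(3,6)$. Other cases give $Z(k)$ in every odd weight, and products of these values.
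\end{abstract}
\maketitle

\section{Introduction}

Let $A$ and $C$ be the solutions of
\begin{equation}\label{eq:28}
 (n+1)^4u_{n+1}=(65n^4+130n^3+105n^2+40n+6)u_n-4n^2(16n^2-1)u_{n-1}
 \qquad(n\geq1)
\end{equation}
with $(A_0,A_1)=(1,6)$ and $(C_0,C_1)=(0,1)$. Their Ap\'ery limit is $\lim C_n/A_n=\zeta(3)/7$. In the ring $\cA=\prod_p\F_p/\bigoplus_p\F_p$, consider the elements
\[
 Z(k)=\left(\frac{B_{p-k}}k\right)_p\quad(k\geq3\text{ odd}),
 \qquad
 \log_\cA(z)=\left(\frac{z^{p-1}-1}p\right)_p\quad(z\in\Q^\times),
\]
whose components we denote by a subscript $p$. In the correspondence conjectured by Kaneko and Zagier \cite{KZ}, $\zeta(k)$ becomes $Z(k)$ for odd $k$ and $0$ for even $k$. Tasaka conjectured that $(C_{p-1}/A_{p-1})_p=\frac2{21}Z(3)$, and Bachmann \cite{B1} proved this. His proof rests on the congruence
\begin{equation}\label{eq:bachmann}
 C_n\equiv\frac{Z(3)_p}7A_n\pmod p\qquad\left(\frac{p-3}4<n<p\right).
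\end{equation}
Thus the small real solution $C-\frac17\zeta(3)A$ has a counterpart modulo $p$ which \emph{terminates}, and the rational factor $1/7$ is the same. We call the constants that make a solution terminate its \emph{finite Ap\'ery limits}. One would like to know which recurrences have such limits, and why they match the real ones.

The recurrence \eqref{eq:28} belongs to the quantum differential equation of the Grassmannian $\Gr(3,6)$ \cite{BCKS}. We answer both questions for all Grassmannians. They are a special case of the following recurrences, which are attached to $(\mathbb P^{N-1})^r$.

Fix integers $N,r\geq2$ and positive rational numbers $z_1,\dots,z_r$. Put
\[
 H=\Q[x_1,\dots,x_r]/(x_1^N,\dots,x_r^N),\qquad h=x_1+\dots+x_r,\qquad D=r(N-1).
\]
The monomials with all exponents less than $N$ form a basis $\cB$ of $H$. Define $Q\colon H\to H$ by $QR=\sum_iz_iR_i$ for $R\in\cB$, where $R_i$ is the coefficient of $x_i^{N-1}$ in $R$. The \emph{quantum recurrence} is the system
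\begin{equation}\label{eq:rec}
 u_n\bigl((n-h)R\bigr)=u_{n-1}(QR)\qquad(n\geq0,\ R\in H)
\end{equation}
for linear forms $u_n$ on $H$, with $u_{-1}=0$. We call a linear form on $H$ a \emph{class}, and apply it to power series through their images in $H$. A class has \emph{weight} $j$ if it vanishes in all degrees other than $j$. It is \emph{primitive} if it vanishes on $hH$. For a polynomial $R$, put
\begin{equation}\label{eq:J}
 J_n^R(x)=\sum_{\substack{d_1,\dots,d_r\geq0\\d_1+\dots+d_r=n}}
 R(x_1+d_1,\dots,x_r+d_r)\prod_{i=1}^r\frac{z_i^{d_i}}{(1+x_i)_{d_i}^N},
 \qquad J_n=J_n^1,
\end{equation}
where $(1+x)_d=(1+x)\cdots(d+x)$. The solutions of \eqref{eq:rec} are the sequences $u_n(R)=a(J_n^R)$ with $a$ primitive (Lemma~\ref{lem:solutions}).

The Gamma class and its finite version are
\begin{align*}
 \hG&=\prod_{i=1}^rz_i^{-x_i}\,\Gamma(1+x_i)^N
 =\exp\Bigl(-N\gamma h-\sum_i\log(z_i)x_i+N\sum_{k\geq2}\frac{(-1)^k\zeta(k)}k\sum_ix_i^k\Bigr),\\
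 \hG_\cA&=\exp\Bigl(-\sum_i\log_\cA(z_i)x_i-N\sum_{k\geq3\text{ odd}}\frac{Z(k)}k\sum_ix_i^k\Bigr).
\end{align*}
Euler's constant $\gamma$ has no effect on primitive classes, so we need no finite analogue of it. We write $\hG_p$ for the component of $\hG_\cA$ at $p$. Finally, let
\[
 V=\{c\in\overline\Q^{\,r}: c_i^N=z_i\text{ for all }i,\ c_1+\dots+c_r=0\}.
\]
A class is \emph{residual} if it annihilates every homogeneous polynomial that vanishes on $V$. Residual classes are primitive. Over $\F_p$, we use this word for the span of the reductions of a fixed basis of the rational residual classes. We prove the following.

\begin{mainthm}
\begin{enumerate}[(i)]
\item For every primitive class $a$,
\[
 \lim_{n\to\infty}\frac{a(J_n)}{J_n(0)}=a(\hG).
\]
\item Let $p$ be a prime that is sufficiently large in terms of $N,r,z_1,\dots,z_r$, and let $0\leq n<p$. For every residual class $a$ of weight $j$ over $\F_p$ and every $R\in\F_p[x_1,\dots,x_r]$,
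\begin{equation}\label{eq:main}
 a\bigl(J_n^R/\hG_p\bigr)=0\qquad\text{if}\qquad Nn+jp>\frac{D(p-1)}2+\deg R.
\end{equation}
\item Conversely, for the same $p$ and $n$, let $u_0,\dots,u_n$ solve \eqref{eq:rec} over $\F_p$ with $u_n=0$. Then $u_0(f)=a(f/\hG_p)$, where $a$ is a sum of residual classes of weights $j$ satisfying $Nn+jp>D(p-1)/2$.
\end{enumerate}
\end{mainthm}

Part (i) says that $a(J_n/\hG)=o(J_n(0))$ for primitive $a$ of positive weight. Parts (ii) and (iii) say that the same expression, with $\hG_\cA$ in place of $\hG$, gives all solutions that terminate before the index $p$. A nonzero residual class of weight $j>D/2-N$ gives a solution that stops at $n=(D/2-j)p/N+O(1)$. If $V$ is empty, no nonzero solution terminates.

In Section~\ref{sec:grass} we obtain \eqref{eq:bachmann} for large $p$, with exactly the same range, from the relation $1+\omega+\omega^2=0$ among the cube roots of unity. The Grassmannian $\Gr(5,10)$ gives the analogous statement for $\zeta(5)$ and $Z(5)$. For $\Gr(3,9)$, the real limit $\frac{81}2\zeta(3)^2+\frac{63}2\zeta(6)$ becomes $\frac{81}2Z(3)^2$. In \cite{B1}, the link with a recurrence was confined to weight three. Section~\ref{sec:odd} supplies such a link in every odd weight.

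The real side is known in substance. The description of Ap\'ery limits by Gamma classes is due to Galkin, Golyshev and Iritani \cite{G,GGI,GI}, and we prove (i) only for comparison. On the $p$-adic side, Bai, Pomerleano and Seidel \cite{BPS} construct overconvergent Frobenius structures from a $p$-adic Gamma class for toric Fano varieties and Grassmannians. Pomerleano and Seidel \cite{PS} split the quantum connection modulo $p$ according to the eigenvalues of quantum multiplication by $c_1$, when this multiplication is diagonalizable. The eigenvalue zero then gives Laurent polynomial solutions. Our set $V$ describes this eigenvalue, and the word ``residual'' comes from \cite{KS}. What (ii) and (iii) add is the initial values and the lengths of these solutions. The proof is elementary and independent of these works.

The theorem identifies the finite limits, but it does not show that they are nonzero. In particular, we do not settle the conjecture that $Z(k)\neq0$ for every odd $k\geq3$. The case $k=3$ was proved in \cite{B2} by a method of Matsusaka \cite{M}.

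\section{The solutions and the analytic limit}\label{sec:analytic}

We first check that the sums \eqref{eq:J} solve the recurrence. For $R\in\cB$, let $R'$ be the product $hR$ taken in $H$ and written in the basis $\cB$. As polynomials,
\begin{equation}\label{eq:hR}
 hR=R'+\sum_ix_i^NR_i.
\end{equation}

\begin{lemma}\label{lem:solutions}
The initial value $a=u_0$ of a solution of \eqref{eq:rec} is primitive. For every primitive $a$ there is exactly one solution with $u_0=a$, namely $u_n(R)=a(J_n^R)$ for $R\in\cB$. The same holds over $\F_p$ for $n<p$, if the $z_i$ are $p$-integral.
\end{lemma}

\begin{proof}
The case $n=0$ of \eqref{eq:rec} says that $u_0$ is primitive. Since $h$ is nilpotent, $n-h$ is invertible whenever $n$ is, which gives uniqueness.

By definition, $J_n^{hR}=(h+n)J_n^R$. In $J_n^{x_i^NR_i}$, the terms with $d_i=0$ vanish in $H$. In the other terms, $(x_i+d_i)^N$ cancels the last factor of $(1+x_i)_{d_i}^N$. As $R_i$ does not involve $x_i$, these terms add up to $z_iJ_{n-1}^{R_i}$. Hence \eqref{eq:hR} gives
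\[
 (h+n)J_n^R=J_n^{R'}+J_{n-1}^{QR}
\]
in $H$. Applying $a$ yields \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of part \textup{(i)} of the Main Theorem]
Since $a$ is primitive, we may multiply its argument by $n^{Nh}$. Therefore
\[
 \frac{a(J_n)}{J_n(0)}
 =\sum_{d_1+\dots+d_r=n}\pi_d\;a\Biggl(\prod_i\left(\frac{n^{x_i}d_i!}{(1+x_i)_{d_i}}\right)^{N}\Biggr),
 \qquad
 \pi_d=\frac1{J_n(0)}\prod_i\frac{z_i^{d_i}}{d_i!^N}.
\]
The values of $a$ in this sum are $O((\log n)^D)$, uniformly in $d$. The weights $\pi_d$ add up to $1$. They are proportional to $b_d^N$, where $b_d$ is the multinomial distribution with probabilities $\rho_i=z_i^{1/N}/\sum_lz_l^{1/N}$. Since $\max b_d\geq(n+1)^{-r}$, we have $\pi_d\leq(n+1)^{rN}b_d$. By Chernoff's bound, for each $\varepsilon>0$ the terms with $\max_i|d_i/n-\rho_i|>\varepsilon$ have exponentially small total weight.

For the remaining terms we use Gauss's formula $d^xd!/(1+x)_d\to\Gamma(1+x)$, which holds uniformly near $x=0$. Letting $\varepsilon\to0$ gives the limit $a\bigl(\prod_i\rho_i^{-Nx_i}\Gamma(1+x_i)^N\bigr)$. This equals $a(\hG)$, because $\rho_i^N/z_i$ is independent of $i$ and $a$ is primitive.
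\end{proof}

\section{A polynomial modulo $p$}\label{sec:polynomial}

In this section we treat a single factor of \eqref{eq:J}. We compute one power series in two ways. The first produces the finite Gamma function, and the second shows that the series is a polynomial of bounded degree.

Put $M=N^rD$ and let $p\geq M+3$ be prime. For power series in $\lambda$, the sign $\equiv$ means that the coefficients of degree less than $Mp$ are $p$-integral and agree modulo $p$. Throughout, we write
\[
 t=-\lambda^p,\qquad \theta=\frac\lambda N\frac d{d\lambda},\qquad \delta=\frac{(N-1)(p-1)}2.
\]

\subsection{The finite Gamma function}
We split Dwork's exponential according to the exponents modulo $p$:
\[
 E(\lambda)=\exp\Bigl(\lambda+\frac{\lambda^p}p\Bigr)=\sum_{d=0}^{p-1}E_d(\lambda),
 \qquad
 E_d(\lambda)=e^{-t/p}\sum_{m\geq0}\frac{\lambda^{d+mp}}{(d+mp)!}.
\]
Let $\gamma_p=((p-1)!+1)/p$, and let $G(T)\in\F_p[T]$ be the polynomial of degree less than $M$ that agrees modulo $T^M$ with
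\[
 \exp\Bigl(-\gamma_pT-\sum_{\substack{3\leq k<M\\k\text{ odd}}}\frac{Z(k)_p}kT^k\Bigr).
\]
The next lemma is a form of the results of Avitabile and Mattarei \cite{AM1,AM2} on the Artin--Hasse series. We give a direct proof.

\begin{lemma}\label{lem:gamma}
For $0\leq d<p$,
\[
 E_d(\lambda)\equiv\frac{\lambda^d}{G(t)\,(1+t)_d}.
\]
\end{lemma}

\begin{proof}
We have $(d+mp)!=(-p)^m\,m!\,(1+mp)_d\,\Pi_m$, where
\[
 \Pi_m=\prod_{i=0}^{m-1}\Biggl(-(p-1)!\prod_{b=1}^{p-1}\Bigl(1+\frac{ip}b\Bigr)\Biggr)\in1+p\Z_p.
\]
Put $\eta_l=\sum_{b=1}^{p-1}b^{-l}$. The $p$-adic logarithm of $\Pi_m$ is
\[
 m\log(1-p\gamma_p)+\sum_{l\geq1}\frac{(-1)^{l-1}}l\,\eta_l\,p^l\sum_{i=0}^{m-1}i^l.
\]
The terms with $l\geq M$ are divisible by $p^M$. For $l<M$, Glaisher's congruence (see \cite{S}) states that $\eta_l-\frac l{l+1}pB_{p-l-1}$ is divisible by $p^2$. By the formula for power sums, $p^{l+1}\sum_{i<m}i^l$ is the value at $T=mp$ of a polynomial in $T\Z_p[T]$ whose reduction is $T^{l+1}/(l+1)$. So there is $L\in T\Z_p[T]$ with $\log\Pi_m-L(mp)\in p^M\Z_p$ for all $m$, and the reduction of $L$ is
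\[
 -\gamma_pT+\sum_{k=2}^M(-1)^k\frac{B_{p-k}}{k^2}T^k.
\]
Here $B_{p-k}=0$ for even $k$.

Let $f(T)=\sum_{l<M}f_lT^l\in\Z_p[T]$ be the truncation of $e^{-L(T)}/(1+T)_d$. Its reduction is $1/(G(T)(1+T)_d)$ modulo $T^M$. Since $p>M$, the number $y_m=1/(\Pi_m(1+mp)_d)$ satisfies $y_m-f(mp)\in p^M\Z_p$. Now
\[
 \lambda^{-d}E_d=e^{-t/p}\sum_{m\geq0}\frac{(t/p)^m}{m!}y_m
 =\sum_{k\geq0}\frac{t^k}{p^kk!}\sum_{m=0}^k(-1)^{k-m}\binom kmy_m.
\]
For $k<M$, we may replace $y_m$ by $f(mp)$ without changing the coefficient of $t^k$ modulo $p$. That coefficient then becomes $\sum_{l\geq k}f_l\,p^{l-k}S(l,k)$, where $S(l,k)$ is a Stirling number of the second kind. It reduces to $f_k$.
\end{proof}

\subsection{The degree bound}
Define
\[
 P(\lambda)=E(\lambda)^{-N}\sum_{d=0}^{p-1}E_d(\lambda)^N
 =e^{-N\lambda}\sum_{d=0}^{p-1}\Biggl(\sum_{m\geq0}\frac{\lambda^{d+mp}}{(d+mp)!}\Biggr)^N.
\]

\begin{proposition}\label{prop:degree}
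The series $P$ has $p$-integral coefficients, and its reduction $P_0\in\F_p[[\lambda]]$ is a polynomial of degree at most $\delta$.
\end{proposition}

\begin{proof}
Let $Y\simeq(\Z/p\Z)^{N-1}$ be the abelian group with generators $y_1,\dots,y_N$ and relations $y_i^p=1$ and $y_1\cdots y_N=1$. A monomial $y_1^{n_1}\cdots y_N^{n_N}$ equals $1$ exactly when all $n_i$ are congruent modulo $p$. Hence $P$ is the coefficient of $1\in Y$ in
\[
 \exp(\lambda\varphi),\qquad \varphi=y_1+\dots+y_N-N\in\Z_p[Y].
\]
Put $s_i=y_i-1$ for $i<N$, and let $\mathfrak a=(s_1,\dots,s_{N-1})$ be the augmentation ideal. From $y_i^{-1}=1-s_i+s_i^2y_i^{-1}$ we get $y_N-1+\sum_{i<N}s_i\in\mathfrak a^2$. Thus $\varphi\in\mathfrak a^2$, say $\varphi=\sum_{i\leq l}s_is_l\varphi_{il}$ with $\varphi_{il}\in\Z_p[Y]$, and
\[
 \exp(\lambda\varphi)=\prod_{i\leq l}\exp(\lambda s_is_l\varphi_{il}).
\]
Since $s_i^p\in p\Z_p[Y]$, the element $(s_is_l)^n$ is divisible by $p^{2\lfloor n/p\rfloor}$. For $n\geq p$ we have $v_p(n!)<2\lfloor n/p\rfloor$. So each factor above is $p$-integral, and its terms of degree at least $p$ vanish modulo $p$.

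It follows that the coefficient of $\lambda^n$ in $\exp(\lambda\varphi)$ reduces to an element of $\mathfrak a^{2n}\F_p[Y]$. But $\F_p[Y]=\F_p[s_1,\dots,s_{N-1}]/(s_1^p,\dots,s_{N-1}^p)$, so this ideal is zero for $2n>(N-1)(p-1)$.
\end{proof}

For $m\geq0$, put $P_m=(\theta+\lambda)^mP_0\in\F_p[\lambda]$. Then $\deg P_m\leq\delta+m$.

\begin{lemma}\label{lem:Pm}
We have $P_N=\lambda^NP_0$ and, for every $m\geq0$,
\begin{equation}\label{eq:Pm}
 E(\lambda)^NP_m(\lambda)\equiv\sum_{d=0}^{p-1}\frac{(t+d)^m\lambda^{Nd}}{G(t)^N(1+t)_d^N}.
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$, this is Lemma~\ref{lem:gamma} and the definition of $P$. Since $\theta(E^N)=(\lambda-t)E^N$, the operator $\theta+t$ sends $E^NP_m$ to $E^NP_{m+1}$. Since $\theta t\equiv0$, it multiplies the $d$-th term on the right by $t+d$. This proves \eqref{eq:Pm} by induction.

Separating the exponents modulo $p$ in $\lambda E'=(\lambda-t)E$ gives $(t+d)E_d\equiv\lambda E_{d-1}$, where $E_{-1}=E_{p-1}$. Therefore
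\[
 E^NP_N\equiv\sum_d(t+d)^NE_d^N\equiv\lambda^NE^NP_0.
\]
Both $P_N$ and $\lambda^NP_0$ have degree less than $Mp$, so they are equal.
\end{proof}

The converse in the Main Theorem uses the following determinant. It shows in particular that the bound of Proposition~\ref{prop:degree} is attained.

\begin{lemma}\label{lem:wronskian}
Let $\xi_1,\dots,\xi_N\in\overline\F_p$ be the $N$-th roots of some $z\neq0$. Then
\[
 W=\det\bigl(P_m(\xi_l\lambda)\bigr)_{0\leq m<N,\,1\leq l\leq N}
\]
is a nonzero constant multiple of $\lambda^{p\binom N2}$.
\end{lemma}

\begin{proof}
The degree of $W$ is at most $N\delta+\binom N2=p\binom N2$. Put
\[
 \phi_m(T,\lambda)=\sum_{d=0}^{p-1}\frac{(T+d)^mz^d\lambda^{Nd}}{G(T)^N(1+T)_d^N}.
\]
The series $\det(\phi_m(T_l,\lambda))$ is alternating in $T_1,\dots,T_N$, so it is divisible by the Vandermonde determinant. The quotient has constant term $1$, because $\phi_m(T,0)=T^m/G(T)^N$. Now substitute $T_l=\xi_l^pt$. The $\xi_l^p$ are distinct and $\binom N2<M$, so \eqref{eq:Pm} shows that $W$ has order exactly $p\binom N2$ at $\lambda=0$.
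\end{proof}

\section{The finite limit}\label{sec:finite}

We now multiply $r$ copies of these polynomials. On a vanishing sum, the product of the factors $E$ reduces to the logarithmic part of $\hG_p$.

Let $\Omega$ be the set of all $c\in\overline\Q^{\,r}$ with $c_i^N=z_i$, and write $|c|=c_1+\dots+c_r$. Let $K$ be the number field generated by the entries of these tuples. If $a$ is a rational residual class of weight $j$, then $j\leq D$ or $a=0$. Since $V$ is Galois stable, the polynomials of degree $j$ vanishing on $V$ have a rational basis. So there are $v(c)\in K$ such that
\begin{equation}\label{eq:evaluation}
 a(f)=\sum_{c\in V}v(c)f_j(c),
\end{equation}
where $f_j$ is the homogeneous part of degree $j$ of $f$. Taking for $f$ a multiple of $x_1^{lN}$ gives
\begin{equation}\label{eq:lower}
 \sum_{c\in V}v(c)g(c)=0\qquad\text{for $g$ homogeneous of degree $j-lN$, $l\geq1$}.
\end{equation}

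We take $p\geq M+3$ so large that $p$ is unramified in $K$, and that the $z_i$ and the nonzero numbers $|c|$ are units above $p$. We also require the $v(c)$ to be $p$-integral for a fixed homogeneous basis of the residual classes. After excluding finitely many more primes, the residual classes over $\F_p$ are exactly the classes that annihilate the reductions of all integral homogeneous polynomials vanishing on $V$.

Embed $K$ in a finite unramified extension of $\Q_p$, with residue field $\F$ and Frobenius automorphism $\sigma$. Then $\sigma$ permutes $V$.

\subsection{Products over a vanishing sum}
For $c\in\Omega$ and $R=x_1^{m_1}\cdots x_r^{m_r}$, put
\[
 P_c^R(\lambda)=\prod_{i=1}^rP_{m_i}(c_i\lambda)\in\F[\lambda],
\]
and extend this definition linearly in $R$. By Proposition~\ref{prop:degree},
\begin{equation}\label{eq:degree}
 \deg P_c^R\leq\frac{D(p-1)}2+\deg R.
\end{equation}
Let $\widetilde J_n^R$ be the sum \eqref{eq:J} restricted to $d_1,\dots,d_r<p$. It is $p$-integral, and it equals $J_n^R$ for $n<p$.

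\begin{proposition}\label{prop:product}
For $c\in V$,
\begin{equation}\label{eq:product}
 P_c^R(\lambda)\equiv\sum_{n\geq0}\lambda^{Nn}\,\bigl(\widetilde J_n^R/\hG_p\bigr)\bigl(\sigma(c_1)t,\dots,\sigma(c_r)t\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The unit $c_i^p/\sigma(c_i)$ is congruent to $1$ modulo $p$, and its $N$-th power is $z_i^{p-1}$. Hence it is congruent to $1+p\log_\cA(z_i)_p/N$ modulo $p^2$. Since $|c|=|\sigma(c)|=0$, we get
\[
 \prod_iE(c_i\lambda)^N=\exp\Bigl(-\frac{Nt}p\sum_ic_i^p\Bigr)
 \equiv\exp\Bigl(-t\sum_i\log_\cA(z_i)_p\,\sigma(c_i)\Bigr).
\]
In $\prod_iG(\sigma(c_i)t)$, the terms with $\gamma_p$ cancel for the same reason. Thus
\[
 \prod_iE(c_i\lambda)^N\,G(\sigma(c_i)t)^N\equiv\hG_p\bigl(\sigma(c_1)t,\dots,\sigma(c_r)t\bigr).
\]
Now replace $\lambda$ by $c_i\lambda$ in \eqref{eq:Pm}. Modulo $p$, this replaces $t$ by $\sigma(c_i)t$ and $\lambda^N$ by $z_i\lambda^N$. Multiplying the resulting $r$ congruences proves \eqref{eq:product}.
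\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of the Main Theorem]
By linearity, we may assume that $a$ belongs to the fixed basis, and write it as in \eqref{eq:evaluation}. We use \eqref{eq:product} to compute the coefficient of $\lambda^{Nn+jp}$ in
\[
 \sum_{c\in V}v(\sigma(c))P_c^R(\lambda).
\]
This is allowed because $Nn+jp<(N+D)p\leq Mp$. The part of degree $j'$ of $\widetilde J_{n'}^R/\hG_p$ contributes when $Nn'+j'p=Nn+jp$. Since $p\nmid N$ and $0\leq n<p$, this means that $n'=n+lp$ and $j'=j-lN$ for some $l\geq0$.

The contributions with $l\geq1$ vanish by \eqref{eq:lower}. So the coefficient is $(-1)^ja(J_n^R/\hG_p)$. Under the inequality in \eqref{eq:main}, it is zero by \eqref{eq:degree}.
\end{proof}

\subsection{The converse}
A terminating solution of the recurrence is a polynomial solution of a differential system. We expand it in the vectors $(P_c^R)_{R\in\cB}$.

\begin{proof}[Proof of part \textup{(iii)} of the Main Theorem]
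We may assume $n\geq1$. For $R\in\cB$, put $U^R=\sum_{m<n}u_m(R)\lambda^{Nm}$. Since $u_n=0$, the recurrence gives
\[
 \theta U^R=U^{R'}+\lambda^NU^{QR}.
\]
For $c\in\Omega$, the definition of $P_m$, the identity $P_N=\lambda^NP_0$ and \eqref{eq:hR} give
\[
 (\theta+|c|\lambda)P_c^R=P_c^{R'}+\lambda^NP_c^{QR}.
\]
The square matrix $(P_c^R)_{c\in\Omega,R\in\cB}$ is a Kronecker product of $r$ matrices from Lemma~\ref{lem:wronskian}. Its determinant is therefore a nonzero multiple of $\lambda^{Mp/2}$. The exponent $Mp/2$ is also the sum of the bounds \eqref{eq:degree} over $R\in\cB$. By Cramer's rule,
\[
 U^R=\sum_{c\in\Omega}g_cP_c^R\qquad(R\in\cB),
\]
where the $g_c$ are Laurent polynomials in $\lambda$ with exponents at least $-Mp/2$ and at most $N(n-1)-D(p-1)/2$.

The two differential systems imply $\theta g_c=|c|\lambda g_c$. If $c\notin V$, then $|c|\neq0$ in $\F$, and the term of highest degree shows that $g_c=0$. If $c\in V$, then $g_c$ is a Laurent polynomial in $t$. We write
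\[
 g_c=\sum_jv_j(\sigma(c))\,t^{-j}\qquad(c\in V),
\]
where $j$ runs over integers with $j\leq M/2$ and $Nn+jp>D(p-1)/2$. For $s\geq0$, define a linear form on power series by
\[
 a^{(s)}(f)=\sum_j\sum_{c\in V}v_j(c)f_{j-s}(c),
\]
with $f_i=0$ for $i<0$. It satisfies $a^{(s)}(x_i^Nf)=z_ia^{(s+N)}(f)$. By \eqref{eq:product}, the coefficients of $U^R$ in degrees at most zero agree with those of
\begin{equation}\label{eq:polar}
 \sum_{s\geq0}\sum_{m\geq0}t^{-s}\lambda^{Nm}\,a^{(s)}\bigl(\widetilde J_m^R/\hG_p\bigr).
\end{equation}

Suppose that $a^{(s)}\neq0$ for some $s\geq1$, and take the largest such $s$. Then $a^{(s+N)}=0$, so $a^{(s)}$ factors through $\F[x_1,\dots,x_r]/(x_1^N,\dots,x_r^N)$. The coefficient of $\lambda^{-ps}$ in \eqref{eq:polar} is $(-1)^sa^{(s)}(R/\hG_p)$. It vanishes for all $R\in\cB$, since $U^R$ is a polynomial. As $\hG_p$ is invertible, this forces $a^{(s)}=0$, a contradiction.

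Hence $a^{(s)}=0$ for all $s\geq1$. So $a=a^{(0)}$ is a class, and the constant term of \eqref{eq:polar} gives $u_0(R)=a(R/\hG_p)$. In particular, $a$ is defined over $\F_p$. Its component of weight $j$ is $f\mapsto\sum_{c\in V}v_j(c)f_j(c)$, which is residual. It can be nonzero only if $Nn+jp>D(p-1)/2$.
\end{proof}

\section{Grassmannians}\label{sec:grass}

Let $2\leq r<N$ and $z_1=\dots=z_r=1$, and put $\Delta=\prod_{i<l}(x_i-x_l)$. The cohomology of $\Gr(r,N)$ is the ring of symmetric polynomials $f$, modulo those with $\Delta f=0$ in $H$. By \cite{BCK}, the coefficients of its $J$-function are
\[
 J_n^{\Gr}=(-1)^{(r-1)n}J_n^\Delta/\Delta.
\]
Up to the same sign, its quantum recurrence is the alternating part of \eqref{eq:rec}; see \cite[Section~6]{GGI}. Its Gamma class is
\[
 \hG_{\Gr}=\hG\Big/\prod_{i\neq l}\Gamma(1+x_i-x_l).
\]
The denominator involves only even zeta values, so the finite version of $\hG_{\Gr}$ is again $\hG_\cA$. Galkin and Iritani \cite[Theorem~9.20]{GI} prove that
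\begin{equation}\label{eq:GI}
 \lim_{n\to\infty}\frac{\alpha(J_n^{\Gr})}{J_n^{\Gr}(0)}=\alpha(\hG_{\Gr})
\end{equation}
for every homology class $\alpha$ that vanishes on the multiples of $h$.

\subsection{The general statement}
Let $c$ run over the sets of $r$ distinct $N$-th roots of unity with sum zero. Call a rational linear form $\alpha$ on symmetric power series \emph{residual of weight $w$} if
\[
 \alpha(f)=\sum_cv(c)f_w(c),
\]
where the algebraic numbers $v(c)$ satisfy $\sum_cv(c)g(c)=0$ for all symmetric homogeneous $g$ of degree $w-N$. For $w<N$, this condition is empty.

\begin{corollary}\label{cor:grass}
Let $\alpha$ be residual of weight $w$. For all sufficiently large $p$ and $0\leq n<p$,
\[
 \alpha\bigl(J_n^{\Gr}/\hG_p\bigr)\equiv0\pmod p
 \qquad\text{if}\qquad Nn+wp>\frac{r(N-r)}2(p-1).
\]
Every alternating solution of \eqref{eq:rec} over $\F_p$ that terminates before the index $p$ is a linear combination of the solutions attached to such classes $\alpha$.
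\end{corollary}

\begin{proof}
Let $\Alt$ be the projection onto alternating power series, and put $a(f)=\alpha(\Alt(f)/\Delta)$. This is a combination of evaluations at points of $V$ in degree $j=w+\binom r2$. For $g$ homogeneous of degree $j-N$, we have
\[
 a(x_i^Ng)=\sum_cv(c)\bigl(\Alt(g)/\Delta\bigr)(c)=0.
\]
So $a$ is an alternating residual class with $a(\Delta f)=\alpha(f)$ for symmetric $f$. The solution attached to $\alpha$ is the one with $u_0(f)=a(f/\hG_p)$. The congruence is \eqref{eq:main} with $R=\Delta$, because $D-2\binom r2=r(N-r)$.

By \eqref{eq:evaluation} and \eqref{eq:lower}, every rational alternating residual class of weight $j$ arises in this way. As $p>r$, the reductions of these classes span the alternating residual classes over $\F_p$. Since $\hG_p$ is symmetric, the last assertion follows from part (iii) of the Main Theorem.
\end{proof}

For example, two fifth roots of unity never add up to zero. Therefore the quantum recurrence of $\Gr(2,5)$ has no nonzero terminating solution.

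\subsection{Examples}
Let $r\geq3$ be an odd divisor of $N$, let $\omega=e^{2\pi i/r}$, and put
\[
 S_n(T)=J_n^{\Gr}(T,\omega T,\dots,\omega^{r-1}T)=\sum_{w\geq0}S_{n,w}T^w\in\Q[[T^r]].
\]
For $w<N$, taking the coefficient of $T^w$ on this line is a residual class. Corollary~\ref{cor:grass} says that $p$ divides the coefficient of $T^w$ in
\begin{equation}\label{eq:line}
 S_n(T)\exp\Biggl(Nr\sum_{k=r,3r,5r,\dots}\frac{Z(k)_p}kT^k\Biggr)
\end{equation}
whenever $n<p$ and $Nn+wp>r(N-r)(p-1)/2$. For $r=3$ and $w=N-3$, this includes the whole range $p/2<n<p$.

The following table lists three cases. The real limits come from \eqref{eq:GI}. A finite limit $\Lambda$ means that $S_{n,w}\equiv\Lambda_pS_{n,0}\pmod p$ in the given range, for all large $p$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 &w&\lim S_{n,w}/S_{n,0}&\text{finite limit}&\text{range}\\\hline
 \Gr(3,6)&3&-6\zeta(3)&-6Z(3)&(p-3)/4<n<p\\
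 \Gr(5,10)&5&-10\zeta(5)&-10Z(5)&(3p-5)/4<n<p\\
 \Gr(3,9)&6&\frac{81}2\zeta(3)^2+\frac{63}2\zeta(6)&\frac{81}2Z(3)^2&(2p-3)/3<n<p
\end{array}
\]
For the last row, we combine the coefficients of $T^3$ and $T^6$ in \eqref{eq:line}. These are
\[
 S_{n,3}+9Z(3)_pS_{n,0}\qquad\text{and}\qquad
 S_{n,6}+9Z(3)_pS_{n,3}+\tfrac{81}2Z(3)_p^2S_{n,0}.
\]

The first row is Bachmann's congruence. By \cite{BCKS}, the $J$-function of $\Gr(3,6)$ is annihilated by
\[
 \vartheta^{10}(\vartheta-1)^4-q\,\vartheta^4(65\vartheta^4+130\vartheta^3+105\vartheta^2+40\vartheta+6)+4q^2(4\vartheta+3)(4\vartheta+5),
\]
where $\vartheta=q\,d/dq$. Hence $n!^6S_{n,0}$ and $n!^6S_{n,3}$ both solve \eqref{eq:28}. We have $S_0=1$ and
\[
 S_1(T)=\sum_{x^3=T^3}\frac{(1+x)^3-x^3}{3x^2(1+x)^6}=6-42T^3+\cdots.
\]
Therefore $A_n=n!^6S_{n,0}$ and $C_n=-n!^6S_{n,3}/42$, and the first row becomes \eqref{eq:bachmann}. The factor $1/7$ is $6/42$ in both the real and the finite limit. The passage from \eqref{eq:bachmann} to Tasaka's quotient at $p-1$ takes place modulo $p^2$ and is carried out in \cite[Section~3]{B1}.

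\section{All odd weights}\label{sec:odd}

The relation $1+1-2=0$ gives, for each odd $w$, one recurrence that determines $\log_\cA(2)$ and all of $Z(3),Z(5),\dots,Z(w)$.

\begin{proposition}
Let $w\geq1$ be odd. Take $N=w+1$, $r=3$ and $(z_1,z_2,z_3)=(1,1,2^N)$. For all sufficiently large $p$, the solutions of \eqref{eq:rec} over $\F_p$ with $u_{(p-1)/2}=0$ form a one-dimensional space. It has a generator with
\[
 \sum_{i=0}^wu_0(x_1^{w-i})\,T^i
 =\exp\Biggl(-2N\log_\cA(2)_p\,T-N\sum_{\substack{3\leq k\leq w\\k\text{ odd}}}\frac{2^k-2}kZ(k)_p\,T^k\Biggr)
 \quad\text{in }\F_p[T]/(T^{w+1}).
\]
The corresponding real limit, taken coefficientwise modulo $T^{w+1}$, is
\[
 \lim_{n\to\infty}\frac{J_n(0)}{J_n(T,T,-2T)}
 =\exp\Biggl(-2N\log(2)\,T-N\sum_{k=2}^w\frac{2^k+2(-1)^k}k\zeta(k)\,T^k\Biggr).
\]
\end{proposition}

\begin{proof}
A point of $V$ has entries of absolute values $1,1,2$ and sum zero. Equality in the triangle inequality shows that $V=\{(\xi,\xi,-2\xi):\xi^N=1\}$, where we use that $N$ is even. By \eqref{eq:evaluation}, the residual classes therefore have the basis $a_0,\dots,a_w$, where $a_j(f)$ is the coefficient of $T^j$ in $f(T,T,-2T)$. Part (i) of the Main Theorem, applied to these classes, gives the real limit.

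Here $D=3w$. For $n=(p-1)/2$, we have
\[
 Nn+jp-\frac{D(p-1)}2=\frac{p-1}2+w-(w-j)p.
\]
For large $p$, this exceeds $D$ when $j=w$ and is negative when $j<w$. Every $R\in\cB$ has degree at most $D$. By part (ii), the solution with $u_0(f)=a_w(f/\hG_p)$ vanishes at $n$, and by part (iii), every solution that vanishes at $n$ is a multiple of it. Finally, $u_0(x_1^{w-i})$ is the coefficient of $T^i$ in $1/\hG_p(T,T,-2T)$.
\end{proof}

\end{document}
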